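# A short proof of the fixed point theorem for similarity schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, Guido, Isola and Sauvageot proved that the limit space of a fully injective similarity scheme is compact Hausdorff and is a fixed point of the scheme. We give a short proof in full generality. Once addresses are described by backward orbits, the relation defining the limit space is seen to satisfy a one-step equation $R=DR\cup E$. Both the Hausdorff property and self-similarity follow from this equation.

## 1. Previous results and what is new

Kameyama [Ka] and Kigami [Ki] study self-similar sets as quotients of a sequence space $Y^{\mathbb N}$ with $Y$ finite. Cipriani, Guido, Isola and Sauvageot [CGIS] construct such quotients from gluing data, for any compact Hausdorff $Y$. Their main result is their Theorem 5.1, together with Theorems 3.6 and 4.4. All three are proved below.

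Their proof uses ten auxiliary statements: Lemmas 2.6–2.10, 3.3 and 4.3, and Propositions 3.2, 3.8 and 3.9. It first analyses the fibres of all the iterated gluing maps $Y^m\times X_{n-m}\to X_n$. It then proves the Hausdorff property with nets, tracking the level at which each point first appears. Self-similarity is a separate argument with four cases.

That is the only proof I know in this generality, although I could not search the recent literature. Leinster [L], extending Freyd's description of the interval, has a related general theory in which each space is glued from finitely many pieces.

**What is new** is the proof.

* It needs one lemma and uses the gluing rule only one letter at a time. The analysis of iterated fibres and of levels of first appearance is not needed.
* Self-similarity of the defining relation is obtained by a direct substitution.
* Closedness of the relation is *deduced from* its self-similarity. Neither property requires full injectivity, which enters only in the last step.

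We also verify two points left implicit in [CGIS]: the maps $X_n\to X_\infty$ are continuous, and the fixed point homeomorphism respects the embedding of $X_0$.

**Credit.** The definitions and the theorem are from [CGIS]. Coding points by backward orbits is a classical idea, and our chains are analogous to the resolutions in [L]. The equation $R=DR\cup E$ has the form of a self-similar set with condensation [BD]. No result from these papers is used.

A *compactum* is a compact Hausdorff space, not necessarily metrizable. Besides elementary compactness arguments and Tychonoff's theorem, we use two textbook facts:

* A continuous surjection between compacta is a quotient map.
* The quotient of a compactum $Z$ by an equivalence relation that is closed in $Z\times Z$ is a compactum [B, Ch. I, §10.4].

## 2. Definitions and statement

This section restates the construction of [CGIS] in lighter notation.

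**The functor.** A *similarity scheme* consists of compacta $X_0,X_1,Y$, a continuous injection $\varphi:X_0\to X_1$, and a continuous surjection $\pi:Y\times X_0\to X_1$.

A *marked space* is a compactum $Z$ with a continuous injection $j:X_0\to Z$. Let $\Phi Z$ be the quotient of $Y\times Z$ in which $[y,z]=[y',z']$ if and only if

$$
(y,z)=(y',z'),\quad\text{or}\quad z=j(a),\ z'=j(a'),\ \pi(y,a)=\pi(y',a')\ \text{ for some }a,a'\in X_0. \tag{1}
$$

This is an equivalence relation because $j$ is injective. It is the union of the diagonal and a compact set, so $\Phi Z$ is a compactum. We mark $\Phi Z$ by composing $\varphi$ with the continuous injection $\pi(y,b)\mapsto[y,j(b)]$. Thus

$$
\hat\jmath(a)=[y,j(b)]\qquad\text{whenever }\varphi(a)=\pi(y,b).
$$

A marked space $(Z,j)$ is a *fixed point* if there is a homeomorphism $h:Z\to\Phi Z$ with $h\circ j=\hat\jmath$.

**The approximating spaces.** A continuous injection $\theta$ that preserves markings induces another one, $\Phi\theta:[y,z]\mapsto[y,\theta(z)]$. The map $\pi$ identifies $\Phi(X_0,\mathrm{id})$ with $(X_1,\varphi)$. Put $X_{n+1}=\Phi X_n$, and regard the embeddings $\Phi^n\varphi:X_n\to X_{n+1}$ as inclusions. Let $X=\bigcup_{n\ge0}X_n$, considered only as a set.

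By the definition of these inclusions, the quotient maps $Y\times X_n\to X_{n+1}$ extend one another. They therefore define a product $Y\times X\to X$, written $(y,u)\mapsto yu$, which maps $Y\times X_n$ continuously onto $X_{n+1}$. Rule (1) becomes

$$
yu=y'u'\iff (y,u)=(y',u'),\ \text{ or }\ u,u'\in X_0\text{ and }\pi(y,u)=\pi(y',u'). \tag{2}
$$

We write $y_1\cdots y_pu$ for $y_1(\cdots(y_pu))$.

**The limit space.** Let $\Omega=Y^{\mathbb N}$, and let $\Delta$ be the diagonal of $\Omega^2$. Prefixing a letter, $(y,\omega)\mapsto y\omega$, is a homeomorphism $Y\times\Omega\to\Omega$. Define

$$
\Gamma_n(x)=\{\omega\in\Omega:\ x\in\omega_1\cdots\omega_pX_0\text{ for all }p\ge n\}\qquad(x\in X_n),
$$

$$
R=\Delta\ \cup\bigcup_{n\ge0,\ x\in X_n}\Gamma_n(x)\times\Gamma_n(x).
$$

Let $R_\infty$ be the equivalence relation generated by $R$, and let $q:\Omega\to X_\infty=\Omega/R_\infty$ be the quotient map. Define $\iota_n(x)$ to be the common value of $q$ on $\Gamma_n(x)$, a set that we shall see is nonempty. The map $\iota_n$ is called $\varphi_{\infty,n}$ in [CGIS]. The scheme is *fully injective* if every $\iota_n$ is injective.

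**Theorem.**

**(a)** *For every similarity scheme, the maps $\iota_n:X_n\to X_\infty$ are well defined, are continuous, and extend one another. If $X_0\ne\emptyset$, the union of their images is dense.*

*If the scheme is fully injective, the following also hold.*

**(b)** *The relation $R_\infty$ equals $R$ and is closed. Hence $X_\infty$ is a compactum, marked by $\iota_0$.*

**(c)** *Define $\hat q:\Omega\to\Phi X_\infty$ by $\hat q(y\omega)=[y,q(\omega)]$, and let $\widehat R_\infty$ be the relation of having the same image under $\hat q$. Then $\widehat R_\infty=R_\infty$, and $(X_\infty,\iota_0)$ is a fixed point.*

The assumption $X_0\neq\emptyset$ is tacit in [CGIS]. It is needed only for density.

## 3. Proof

A *chain from $x\in X$ with label $\omega\in\Omega$* is a sequence $x=u_0,u_1,u_2,\dots$ in $X$ such that

$$
u_{k-1}=\omega_ku_k\qquad(k\ge1). \tag{3}
$$

For example, take $Y=X_0=\{0,1\}$ and $yu=(y+u)/2$. Then $X$ is the set of dyadic rationals in $[0,1]$, the label is a binary expansion of $x$, and the chain lists the successive remainders.

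Let $\Gamma(x)$ be the set of labels of chains from $x$. Every element of $X$ is a product $yu$, so $\Gamma(x)\neq\emptyset$. Deleting or adding the first term of a chain gives

$$
y\omega\in\Gamma(x)\iff x=yu\ \text{ for some }u\in X\text{ with }\omega\in\Gamma(u). \tag{4}
$$

**Lemma.** *For $x\in X_n$ we have $\Gamma_n(x)=\Gamma(x)$. Moreover, the set $G_n=\{(x,\omega)\in X_n\times\Omega:\omega\in\Gamma(x)\}$ is compact.*

*Proof.* If $yu\in X_{m+1}$, then $yu=y'u'$ for some $y'\in Y$ and $u'\in X_m$, so $u\in X_m$ by (2). Hence a finite or infinite solution of (3) that starts in $X_n$ stays in $X_n$, and has $u_p\in X_0$ for $p\ge n$. Since $u_0=\omega_1\cdots\omega_pu_p$, this gives $\Gamma(x)\subset\Gamma_n(x)$.

Each equation in (3) defines a closed subset of the compactum $\Omega\times\prod_{k\ge0}X_n$, because both sides are continuous maps into $X_{n+1}$. The set of all solutions is therefore compact, and so is its projection $G_n$.

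Finally, fix $\omega\in\Gamma_n(x)$. For each $p\ge n$, write $x=\omega_1\cdots\omega_pa$ with $a\in X_0$. The elements $u_k=\omega_{k+1}\cdots\omega_pa$, for $0\le k\le p$, solve the first $p$ equations with $u_0=x$. They lie in $X_n$ by the first paragraph. By the finite intersection property, all the equations have a common solution with this $\omega$ and with $u_0=x$. Thus $\omega\in\Gamma(x)$. ∎

### Step 1. Proof of (a)

By the Lemma, $\Gamma_n(x)$ is nonempty and independent of $n$. So the maps $\iota_n$ are well defined and are restrictions of a single map $\iota:X\to X_\infty$.

If $C\subset X_\infty$ is closed, then $\iota_n^{-1}(C)$ is the projection to $X_n$ of the compact set $G_n\cap(X_n\times q^{-1}(C))$. Hence $\iota_n$ is continuous.

By (4), the set $\bigcup_x\Gamma(x)$ is stable under prefixing letters. If $X_0\ne\emptyset$, this set is nonempty and therefore dense in $\Omega$. Its image $\iota(X)$ is then dense in $X_\infty$.

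### Step 2. The relation $R$ is self-similar

For $T\subset\Omega^2$, put

$$
DT=\{(y\omega,y\omega'):\ y\in Y,\ (\omega,\omega')\in T\}.
$$

Also put

$$
E=\{(y\omega,y'\omega'):\ \omega\in\Gamma(a),\ \omega'\in\Gamma(a'),\ \pi(y,a)=\pi(y',a')\text{ for some }a,a'\in X_0\}.
$$

By the Lemma and (4), a pair $(y\omega,y'\omega')$ belongs to $R$ exactly when $y\omega=y'\omega'$, or

$$
yu=y'u'\quad\text{for some }u,u'\in X\text{ with }\omega\in\Gamma(u),\ \omega'\in\Gamma(u').
$$

Substitute (2) for the equality $yu=y'u'$. The first alternative in (2), together with the case $y\omega=y'\omega'$, describes exactly $DR$. The second describes exactly $E$. Therefore

$$
\boxed{R=DR\cup E.} \tag{5}
$$

### Step 3. Self-similarity forces $R$ to be closed

The set $E$ is compact, being a continuous image of the closed subset of $(Y\times G_0)^2$ defined by $\pi(y,a)=\pi(y',a')$. The set $D\overline R$ is compact, being a continuous image of $Y\times\overline R$. So (5) gives $\overline R\subset D\overline R\cup E$.

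Let $B=\overline R\setminus R$. Since $R$ contains both $E$ and $DR$,

$$
B\subset D\overline R\setminus DR\subset DB.
$$

Hence $B\subset D^nB$ for every $n$. The two sequences of any pair in $B$ therefore agree in their first $n$ letters, for every $n$. So $B\subset\Delta\subset R$, which forces $B=\emptyset$.

### Step 4. Proof of (b) and (c)

Now assume full injectivity, so that $\iota$ is injective. The sets $\Gamma(x)$, $x\in X$, are pairwise disjoint, since $q$ takes the value $\iota(x)$ on $\Gamma(x)$. Thus $R$ is already an equivalence relation, whose classes are the sets $\Gamma(x)$ and the remaining singletons. Together with Steps 1 and 3, this proves (b). It also shows that

$$
q(\omega)=\iota_0(a)\iff\omega\in\Gamma(a)\qquad(a\in X_0).
$$

Consequently, rule (1) for the marked space $(X_\infty,\iota_0)$ says precisely that

$$
\widehat R_\infty=DR\cup E.
$$

By (5), $\widehat R_\infty=R=R_\infty$. The maps $q$ and $\hat q$ are therefore continuous surjections between compacta with the same fibres. So there is a homeomorphism $h:X_\infty\to\Phi X_\infty$ with $h\circ q=\hat q$.

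It remains to check the markings. Given $a\in X_0$, write $\varphi(a)=\pi(y,b)$, that is, $a=yb$ with $b\in X_0$. Choose $\omega\in\Gamma(b)$. Then $y\omega\in\Gamma(a)$ by (4), and

$$
h(\iota_0(a))=\hat q(y\omega)=[y,\iota_0(b)]=\widehat{\iota_0}(a).
$$

This proves (c) and completes the proof of the Theorem. ∎

## 4. A by-product

The hypothesis of the Theorem can be tested on $X_0$ alone.

**Proposition.** *The following are equivalent:*

1. *The scheme is fully injective.*
2. *The map $\iota_0$ is injective.*
3. *The sets $\Gamma(a)$, $a\in X_0$, are pairwise disjoint.*

*Proof.* The implications $1\Rightarrow2\Rightarrow3$ are immediate. Assume 3, and let $(u_k)$ and $(u'_k)$ be chains from $x,x'\in X_n$ with the same label $\omega$. The points $u_n,u'_n$ lie in $X_0$, and both start chains labelled $(\omega_{n+1},\omega_{n+2},\dots)$. Hence $u_n=u'_n$, and $x=\omega_1\cdots\omega_nu_n=x'$. So all the sets $\Gamma(x)$ are pairwise disjoint. They are then distinct classes of $R=R_\infty$, which means that $\iota$ is injective. ∎

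The implication $2\Rightarrow1$ is Corollary 5.2 of [CGIS]. It is deduced there from the fixed point theorem, whose standing hypothesis is already full injectivity. The argument above avoids that dependence. Thus the Theorem holds whenever $\iota_0$ is injective, a condition that is necessary for $(X_\infty,\iota_0)$ to be a marked space at all.

## References

[B] N. Bourbaki, *General Topology, Chapters 1–4*, Springer, 1989.

[BD] M. F. Barnsley and S. Demko, Iterated function systems and the global construction of fractals, *Proc. Roy. Soc. London Ser. A* 399 (1985), 243–275.

[CGIS] F. E. G. Cipriani, D. Guido, T. Isola and J.-L. Sauvageot, *Self-similar topological fractals*, arXiv preprint, July 2024. Statement numbers refer to this version.

[Ka] A. Kameyama, Distances on topological self-similar sets and the kneading determinants, *J. Math. Kyoto Univ.* 40 (2000), 601–672.

[Ki] J. Kigami, *Analysis on Fractals*, Cambridge University Press, 2001.

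[L] T. Leinster, A general theory of self-similarity, *Adv. Math.* 226 (2011), 2935–3017.
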